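\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,mathrsfs}

\def\Ext{\operatorname{Ext}}
\def\id{\operatorname{id}}
\def\dom{\operatorname{dom}}
\def\A{\mathscr A}
\def\ap{\mathfrak{ap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Deep families, gaps and twisted sums of $C(\omega^*)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E50, 46B26, 46E15, 46M18}
\keywords{twisted sums of Banach spaces, almost disjoint families, Martin's axiom, injective dimension}

\begin{abstract}
We prove in $\mathsf{ZFC}$ that $C(\omega^*)=\ell_\infty/c_0$ has nontrivial twisted sums with $c_0(\mathfrak c)$ and with itself. In the first result $\mathfrak c$ can be lowered to the cardinal $\ap\leq\mathfrak b$. The cardinal cannot be lowered to $\aleph_1$ in $\mathsf{ZFC}$: under Martin's axiom every twisted sum of $C(\omega^*)$ and a space of density less than $\mathfrak c$ is trivial. We also show that the injective dimension of $c_0$ is at least $3$ in $\mathsf{ZFC}$, and that it is infinite under $\mathsf{GCH}$.
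\end{abstract}

\maketitle

\section{Introduction}

Call a family of open subsets of a compact space \emph{deep} if their boundaries are pairwise disjoint and accumulate on each other to any finite depth: some boundary point is approached from both sides by points of other boundaries, these are approached in the same way, and so on (see Definition~\ref{deep}). The idea goes back to Ditor \cite{Ditor}. Cabello S\'anchez, Avil\'es, Borodulin-Nadzieja, Chodounsk\'y and Guzm\'an \cite{chains} obtained such families in $\omega^*=\beta\omega\setminus\omega$ from splitting chains of clopen sets. Splitting chains exist under $\mathsf{CH}$ and in the Cohen model, but not under $\mathsf{PFA}$ \cite{chains, Nyikos}. We shall see that deep families in $\omega^*$ always exist.

The interest of this fact lies in Banach space theory. A \emph{twisted sum} of the real Banach spaces $Y$ and $X$ is the middle space of an exact sequence
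\begin{equation}\label{sex}
\begin{CD}
0@>>> Y @>>> Z @>\pi>> X@>>> 0 .
\end{CD}
\end{equation}
The sequence is \emph{trivial} if $\pi$ has a bounded linear right inverse, and we write $\Ext(X,Y)=0$ if all such sequences are trivial. Amir \cite{amir} proved that $C(\omega^*)$ is not injective, that is, $\Ext(X,C(\omega^*))\neq0$ for some $X$; another construction is due to Avil\'es and Todorcevic \cite{multigaps}. No separable $X$ will do \cite{book}. Under $\mathsf{CH}$ one can take $X=c_0(\mathfrak c)$ or $X=C(\omega^*)$, by \cite{corr}. The main theorem of \cite{chains} (Theorem 3.7 there) says that a splitting chain of clopen sets suffices for $X=c_0(\mathfrak c)$. Three questions are left open after its proof. Can one take $X=c_0(\mathfrak c)$ in $\mathsf{ZFC}$? Can one take $X=C(\omega^*)$ without $\mathsf{CH}$? Can $X$ have density less than $\mathfrak c$?

We answer all three. Our main result, Theorem~\ref{main}, gives in $\mathsf{ZFC}$ nontrivial sequences
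\begin{equation}\label{two}
\begin{CD}
0@>>> C(\omega^*) @>>> Z @>>> c_0(\kappa)@>>> 0,\\
0@>>> C(\omega^*) @>>> Z' @>>> C(\omega^*)@>>> 0.
\end{CD}
\end{equation}
Here $\kappa$ is any cardinal greater than or equal to Brendle's $\ap$. So $\kappa=\mathfrak c$ and $\kappa=\mathfrak b$ always work, and $\kappa=\aleph_1$ works in the Cohen, random and Laver models.

In the opposite direction, Theorem~\ref{MA} shows that Martin's axiom implies $\Ext(X,C(\omega^*))=0$ for \emph{every} $X$ of density less than $\mathfrak c$. Thus the range of $\kappa$ in \eqref{two} is exact under $\mathsf{MA}$, and the third question is independent of $\mathsf{ZFC}+\neg\mathsf{CH}$. It also follows that $\Ext^2(c_0(\aleph_1),c_0)=0$ is consistent, which answers a question from \cite{dimensions}, restated as \cite[Question 4.2]{LHS}. The closest earlier result is due to Koszmider and Rojek \cite{KR}. They used the same fragment of $\mathsf{MA}$ to extend operators defined on copies of $c_0(\kappa)$ inside $\ell_\infty/c_0$; there the small space is the subspace and not the quotient. Martin's axiom was used to trivialize twisted sums of $c_0$ by Marciszewski and Plebanek \cite{MP}.

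Finally, we consider longer exact sequences. Amir's theorem says that the injective dimension $\id(c_0)$ is at least $2$. Lambie-Hanson and Schrittesser \cite{LHS} recently proved that $\id(c_0)\geq3$ under $\mathsf{CH}$, and asked for its value. We prove $\id(c_0)\geq 3$ in $\mathsf{ZFC}$ (Theorem~\ref{three}) and $\id(c_0)=\infty$ under $\mathsf{GCH}$ (Theorem~\ref{infinite}). We have not been able to remove the hypothesis from this last result.

Section~\ref{families} contains the construction of deep families, and Section~\ref{twisted} turns them into twisted sums. Section~\ref{martin} is devoted to Martin's axiom and Section~\ref{longer} to the injective dimension.

\section{Deep families of open sets}\label{families}

Compact spaces are Hausdorff. A family of open sets \emph{has disjoint boundaries} if the boundaries of its members are nonempty and pairwise disjoint. The following is a variant of the derivation used in \cite[Definition 3.2]{chains}.

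\begin{defi}\label{deep}
For a family $\A$ of open subsets of a compact space $K$ put $D_0(\A)=K$ and
\[
D_{k+1}(\A)=\bigcup_{A\in\A}\Big(\,\overline{D_k(\A)\cap A}\ \cap\ \overline{D_k(\A)\setminus\overline A}\,\Big).
\]
We call $\A$ \emph{deep} if it has disjoint boundaries and $D_k(\A)\neq\varnothing$ for all $k$.
\end{defi}

Note that the term of the union corresponding to $A$ is contained in $\partial A$.

\begin{lem}\label{pull}
Let $K'$ be a clopen subset of a compact space $L$ and let $\rho\colon K'\to K$ be a continuous open surjection. Let $\A$ and $\mathscr B$ be families of open subsets of $K$ and $L$ such that $\rho^{-1}[A]\in\mathscr B$ for all $A\in\A$. Then $\partial\rho^{-1}[A]=\rho^{-1}[\partial A]$ for $A\in\A$, and $\rho^{-1}[D_k(\A)]\subseteq D_k(\mathscr B)$ for all $k$.
\end{lem}

\begin{proof}
Since $\rho$ is continuous and open and $K'$ is closed, $\overline{\rho^{-1}[E]}=\rho^{-1}[\overline E]$ for every $E\subseteq K$. This gives the first assertion, and the second follows by induction on $k$.
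\end{proof}

For a subset $S$ of a discrete space $\Omega$, let $S^*$ be the corresponding clopen subset of $\Omega^*=\beta\Omega\setminus\Omega$. A finite-to-one surjection $\rho\colon R\to\omega$ induces a continuous map $\rho^*\colon R^*\to\omega^*$ such that $\rho^*[S^*]=\rho[S]^*$ for all $S\subseteq R$. In particular $\rho^*$ is an open surjection.

Our families will be built from gaps of the following kind. A pair $(\mathscr P,\mathscr Q)$ of families of infinite subsets of a countable set is \emph{weakly separated} if there is a set $W$ such that $W\cap P$ is finite for all $P\in\mathscr P$ and $W\cap Q$ is infinite for all $Q\in\mathscr Q$. The cardinal $\ap$, introduced by Brendle \cite{Brendle}, is the least size of an almost disjoint family which can be partitioned into a pair that is not weakly separated. It is known that
\[
\mathfrak p\leq\ap\leq\min\{\mathfrak b,\operatorname{cov}(\mathcal M),\operatorname{non}(\mathcal N)\},
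\]
and that $\ap\leq\kappa$ whenever $2^\kappa>\mathfrak c$; see \cite{BMZ}. We need a witness with one small side.

\begin{lem}\label{witness}
There is an almost disjoint family of size $\ap$ with a partition $(\mathscr P,\mathscr Q)$ which is not weakly separated and satisfies $|\mathscr Q|<\mathfrak b$.
\end{lem}

\begin{proof}
If $\ap<\mathfrak b$, any witness will do. So it suffices to give an example with $|\mathscr P|=\mathfrak b$ and $\mathscr Q$ countable. Let $(g_\xi)_{\xi<\mathfrak b}$ be an unbounded family of nondecreasing functions in $\omega^\omega$, and let $(N_\xi)_{\xi<\mathfrak b}$ be almost disjoint infinite subsets of $\omega$. Let $\mathscr Q$ consist of the columns $\{n\}\times\omega$, and let $\mathscr P$ consist of the sets
\[
P_\xi=\{(n,m)\colon n\in N_\xi,\ m\leq g_\xi(n')\},
\]
where $n'$ is the successor of $n$ in $N_\xi$. The family $\mathscr P\cup\mathscr Q$ is almost disjoint.

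Suppose that $W$ meets every column. Take a nondecreasing $f$ such that $W$ meets $\{n\}\times[0,f(n)]$ for every $n$, and take $\xi$ with $g_\xi(t)>f(t)$ for infinitely many $t$. If $n\in N_\xi$ and $n\leq t<n'$ for such a $t$, then $f(n)\leq f(t)<g_\xi(t)\leq g_\xi(n')$. Hence $W\cap P_\xi$ is infinite.
\end{proof}

We will put a copy of a family of depth $k$ on each member of $\mathscr P\cup\mathscr Q$. The difficulty is that the points of depth $k$ fill only a small part of each copy, and the two sides of the gap must touch at limits of \emph{those} points. The next property is what makes the induction work.

\begin{defi}
Let $\Omega$ be a countably infinite set. A closed set $G\subseteq\Omega^*$ is \emph{wide} if there is a partition of $\Omega$ into nonempty finite sets $I_j$, $j\in\omega$, such that $G$ meets $(\bigcup_{j\in J}I_j)^*$ for every infinite $J\subseteq\omega$.
\end{defi}

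\begin{prop}\label{step}
For every $k$ there is a family $\A$ of at most $\ap$ open subsets of $\omega^*$, with disjoint boundaries, such that $D_k(\A)$ contains a wide closed set.
\end{prop}

\begin{proof}
For $k=0$ take $\A=\varnothing$. Suppose that $\A$ works for $k$, and let $G\subseteq D_k(\A)$ be wide, as witnessed by $(I_j)$. Fix $\mathscr P,\mathscr Q\subseteq[\omega]^\omega$ as in Lemma~\ref{witness}.

Let $\Omega$ be the disjoint union of finite sets $F_n$, $n\in\omega$, with $|F_n|=\max_{j\leq n}|I_j|$. For $R\subseteq\omega$ write $\widetilde R=\bigcup_{n\in R}F_n$. Given $R=\{r_0<r_1<\cdots\}$ in $\mathscr P\cup\mathscr Q$, choose a finite-to-one surjection $\rho_R\colon\widetilde R\to\omega$ such that for every $j$
\[
\rho_R[F_{r_j}]=I_j\quad\text{if }R\in\mathscr P,\qquad\qquad \rho_R[F_{r_j}]=\{j\}\quad\text{if }R\in\mathscr Q .
\]
Put $G_R=(\rho_R^*)^{-1}[G]\subseteq\widetilde R^*$. Since $G$ is wide, for every $E\subseteq\Omega$ we have:
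\begin{equation}\label{hit}
\text{if }\rho_R[E\cap\widetilde R]\text{ contains infinitely many sets }I_j,\text{ then }E^*\cap G_R\neq\varnothing .
\end{equation}
Now define
\[
U=\bigcup_{Q\in\mathscr Q}\widetilde Q^*,\qquad
\A'=\{U\}\cup\{(\rho_R^*)^{-1}[A]\colon R\in\mathscr P\cup\mathscr Q,\ A\in\A\},
\]
\[
G'=\overline{\bigcup_{Q\in\mathscr Q}G_Q}\ \cap\ \overline{\bigcup_{P\in\mathscr P}G_P}.
\]
Clearly $|\A'|\leq\ap$. The clopen sets $\widetilde R^*$ are pairwise disjoint, and each of them is contained in $U$ or is disjoint from $\overline U$. So none of them meets $\partial U$, and by Lemma~\ref{pull} the boundaries of the members of $\A'$ are pairwise disjoint. They are nonempty, except possibly for $\partial U$. By the same lemma, $G_Q\subseteq D_k(\A')\cap U$ for $Q\in\mathscr Q$ and $G_P\subseteq D_k(\A')\setminus\overline U$ for $P\in\mathscr P$. Hence $G'\subseteq D_{k+1}(\A')\cap\partial U$. It remains to prove that $G'$ is wide, which also gives $\partial U\neq\varnothing$.

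For $Q=\{q_0<q_1<\cdots\}\in\mathscr Q$ put $Q_j=\{q_i\colon i\in I_j\}$, and let $h_Q(n)$ be such that the interval $[n,h_Q(n))$ contains some $Q_j$. As $|\mathscr Q|<\mathfrak b$, a single function $h$ with $h(n)>n$ eventually dominates all the $h_Q$. The iterates of $h$ at $0$ divide $\omega$ into finite intervals $H_l$ such that, for each $Q\in\mathscr Q$, almost every $H_l$ contains some $Q_j$. We claim that the partition $(\widetilde H_l)$ witnesses that $G'$ is wide.

Suppose that $H$ is a union of infinitely many $H_l$ and $\widetilde H^*\cap G'=\varnothing$. Then the compact sets $\widetilde H^*\cap\overline{\bigcup_Q G_Q}$ and $\overline{\bigcup_P G_P}$ are disjoint. So there is $S\subseteq\widetilde H$ such that
\[
\widetilde H^*\cap G_Q\subseteq S^*\quad(Q\in\mathscr Q),\qquad\qquad S^*\cap G_P=\varnothing\quad(P\in\mathscr P).
\]
Let $W=\{n\colon F_n\subseteq S\}$. If $W\cap P$ were infinite for some $P\in\mathscr P$, then \eqref{hit} would give $S^*\cap G_P\neq\varnothing$. If $W\cap Q$ were finite for some $Q\in\mathscr Q$, then $Q_j\subseteq H\setminus W$ for infinitely many $j$. For such $j$ the set $E=\widetilde H\setminus S$ meets $F_{q_i}$ for all $i\in I_j$, so $I_j\subseteq\rho_Q[E\cap\widetilde Q]$. By \eqref{hit} we would get $E^*\cap G_Q\neq\varnothing$, against the choice of $S$. Thus $W$ weakly separates $(\mathscr P,\mathscr Q)$, a contradiction.
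\end{proof}

\begin{thm}\label{exists}
There is a deep family of at most $\ap$ open subsets of $\omega^*$.
\end{thm}

\begin{proof}
Take pairwise disjoint infinite sets $N_k\subseteq\omega$, and place on $N_k^*$ a copy of the family given by Proposition~\ref{step} for $k$. The union of these families is deep by Lemma~\ref{pull}.
\end{proof}

\begin{remark}
There is a shorter route to a deep family of size $\mathfrak c$. By Balcar, Pelant and Simon \cite{BPS}, $\omega^*$ has a $\pi$-base $\mathscr T$ of clopen sets which is a tree under reverse inclusion, in which incomparable nodes are disjoint and every node has infinitely many immediate successors. For $T\in\mathscr T$ let $U_T$ be the union of $\aleph_0$ immediate successors of $T$. Then $\partial U_T$ is a nonempty subset of $T$ which misses every immediate successor of $T$. So these boundaries are pairwise disjoint and their union $D$ is dense. Open $F_\sigma$ subsets of $\omega^*$ are regular open, and hence $D_k(\{U_T\colon T\in\mathscr T\})=D$ for all $k\geq1$.
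\end{remark}

\section{Twisted sums}\label{twisted}

Let $\A$ be a family of open subsets of $K$ with disjoint boundaries. Following \cite{amir, chains}, let $X(\A)$ be the closed linear span in $\ell_\infty(K)$ of $C(K)$ and the functions $1_A$, $A\in\A$. By \cite[Lemma 3.1]{chains}, the distance from $\sum_i\lambda_i1_{A_i}$ to $C(K)$ is $\frac12\max_i|\lambda_i|$ whenever the $A_i\in\A$ are distinct. So there is an exact sequence
\begin{equation}\label{XA}
\begin{CD}
0@>>> C(K) @>>> X(\A) @>\pi>> c_0(\A)@>>> 0
\end{CD}
\end{equation}
with $\pi(1_A)=e_A$. For all $z\in X(\A)$ and $A\in\A$,
\begin{equation}\label{jump}
z-\pi(z)(A)\,1_A\ \text{ is continuous at every point of }\partial A .
\end{equation}
Indeed, this is clear for the generators and it passes to uniform limits.

An operator $T\colon X\to c_0(\A)$ \emph{lifts} if $T=\pi S$ for some operator $S\colon X\to X(\A)$. If $T$ does not lift, then $\Ext(X,C(K))\neq0$, because the pullback space $\{(z,x)\in X(\A)\oplus X\colon \pi z=Tx\}$ is a nontrivial twisted sum of $C(K)$ and $X$. That the identity of $c_0(\A)$ does not lift for a deep $\A$ is essentially \cite[Lemma 3.3]{chains}. To reach other quotient spaces we recast that argument as a statement about midpoints.

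\begin{lem}\label{midpoint}
Let $T=\pi S$ be as above, and write $Tx=(t_A(x))_{A\in\A}$. For $p\in K$ define $m_p\in X^*$ by
\[
m_p(x)=\begin{cases}Sx(p)+\frac12t_A(x)&\text{if }p\in\partial A,\ A\in\A,\\ Sx(p)&\text{if $p$ lies on no boundary.}\end{cases}
\]
Then for every $p\in D_{k+1}(\A)$ there is $A\in\A$ such that both $m_p+\frac12t_A$ and $m_p-\frac12t_A$ belong to the weak$^*$ closure of $\{m_q\colon q\in D_k(\A)\}$.
\end{lem}

\begin{proof}
There is $A\in\A$ such that $p$ is the limit of a net in $D_k(\A)\cap A$ and of a net in $D_k(\A)\setminus\overline A$. Then $p\in\partial A$ and $p\notin A$. Fix $x\in X$. By \eqref{jump}, along the first net $Sx(q)$ tends to $Sx(p)+t_A(x)=m_p(x)+\frac12t_A(x)$. Along the second it tends to $Sx(p)=m_p(x)-\frac12t_A(x)$.

It remains to see that $m_q(x)-Sx(q)\to0$ along both nets. Given $\varepsilon>0$, only finitely many $B\in\A\setminus\{A\}$ satisfy $|t_B(x)|\geq\varepsilon$. The union of their boundaries is a closed set not containing $p$, so the nets eventually avoid it. They also avoid $\partial A$.
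\end{proof}

\begin{prop}\label{nolift}
Let $\A$ be a deep family in $K$. Let $\mu$ be a Radon probability measure on a compact space $L$, and let $(r_A)_{A\in\A}$ be an orthonormal system of $\pm1$-valued functions in $L_2(\mu)$. Then the operator
\[
T\colon C(L)\to c_0(\A),\qquad Tf=\Big(\int fr_A\,d\mu\Big)_{A\in\A},
\]
does not lift.
\end{prop}

\begin{proof}
Suppose that it does, and let $m_p$ be the measures on $L$ given by Lemma~\ref{midpoint}; here $t_A=r_A\mu$. Fix $M\geq1$ such that $\|m_p\|\leq M$ for all $p$. For $\nu\in C(L)^*$ put
\[
\Psi(\nu)=\sup\Big\{\int f\,d\mu+\int g\,d\nu\colon f,g\in C(L),\ f^2+g^2\leq1\Big\}.
\]
The function $\Psi$ is weak$^*$ lower semicontinuous, and $0\leq\Psi(\nu)\leq1+\|\nu\|$. Moreover, $\Psi(\nu)$ is the total variation of the $\mathbb R^2$-valued measure $(\mu,\nu)$ for the Euclidean norm. So, if $\nu=h\mu+\nu_s$ is the Lebesgue decomposition and $\varphi(t)=\sqrt{1+t^2}$, then
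\[
\Psi(\nu)=\int\varphi(h)\,d\mu+\|\nu_s\|.
\]
The function $\gamma(t)=\frac12\big(\varphi(t+\frac12)+\varphi(t-\frac12)\big)-\varphi(t)$ is continuous and strictly positive. Let $\delta=\frac12\min_{|t|\leq2M}\gamma(t)$. If $\|\nu\|\leq M$, then $\mu\{|h|\leq2M\}\geq\frac12$. Since $|r_A|=1$, we get
\[
\tfrac12\big(\Psi(\nu+\tfrac12t_A)+\Psi(\nu-\tfrac12t_A)\big)-\Psi(\nu)=\int\gamma(h)\,d\mu\geq\delta .
\]
Let $a_k=\sup\{\Psi(m_p)\colon p\in D_k(\A)\}$. The set $\{\nu\colon\Psi(\nu)\leq a_k\}$ is weak$^*$ closed, so Lemma~\ref{midpoint} and the last inequality give $a_k\geq a_{k+1}+\delta$. As no $D_k(\A)$ is empty, $1+M\geq a_0\geq k\delta$ for every $k$, which is absurd.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
There is a nontrivial exact sequence
\[
\begin{CD}
0@>>> C(\omega^*) @>>> Z @>>> X@>>> 0
\end{CD}
\]
in each of the following cases:
\begin{itemize}
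\item[(a)] $X=c_0(\kappa)$ or $X=\ell_2(\kappa)$, where $\kappa\geq\ap$; in particular for $\kappa=\mathfrak b$ and $\kappa=\mathfrak c$.
\item[(b)] $X=C(L)$, where the compact space $L$ maps continuously onto $2^{\ap}$; in particular for $X=C(\omega^*)$ and $X=\ell_\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\A$ be given by Theorem~\ref{exists}, and let $L$ be as in (b). There is a continuous surjection $\theta\colon L\to\{-1,1\}^{\A}$, and by the Hahn--Banach theorem the product measure is the image under $\theta$ of a Radon probability measure $\mu$. The coordinates $r_A$ of $\theta$ are orthonormal in $L_2(\mu)$. So the operator $T$ of Proposition~\ref{nolift} does not lift, and $\Ext(C(L),C(\omega^*))\neq0$. An independent family of size $\mathfrak c$ maps both $\omega^*$ and $\beta\omega$ onto $2^{\mathfrak c}$, so these spaces are covered by (b).

By Bessel's inequality, $T$ factors through the inclusion $\ell_2(\A)\to c_0(\A)$. Hence neither this inclusion nor the identity of $c_0(\A)$ lifts. This proves (a) for $\kappa=|\A|$. For larger $\kappa$, add a direct summand to the middle space and to the quotient.
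\end{proof}

\begin{remark}
A Banach space is \emph{universally separably injective} if every operator into it from a separable space extends to every superspace. As explained in \cite{corr}, if this were a three-space property then $\Ext(C(\omega^*),C(\omega^*))$ would vanish. The failure of the three-space property, established there under $\mathsf{CH}$, is therefore a theorem of $\mathsf{ZFC}$.
\end{remark}

\section{Twisted sums under Martin's axiom}\label{martin}

A partial order is \emph{$\sigma$-linked} if it is a countable union of sets of pairwise compatible conditions. By $\mathsf{MA}_{\sigma\text{-linked}}(\kappa)$ we mean Martin's axiom for such orders and $\kappa$ dense sets; it implies $\kappa<\mathfrak c$.

We will use the fact that $C(\omega^*)$ is $1$-separably injective: an operator from a subspace of a separable Banach space into $C(\omega^*)$ extends to the whole space with the same norm \cite[Chapter 2]{book}. It has the following standard consequence.

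\begin{lem}\label{local}
Let $Y=C(\omega^*)$ be a subspace of $Z$, and let $\pi\colon Z\to Z/Y$ be the quotient map. For every finite-dimensional $E\subseteq Z/Y$ there is $\sigma\colon E\to Z$ with $\pi\sigma=\mathbf I_E$ and $\|\sigma\|\leq2$.
\end{lem}

\begin{proof}
Choose a separable $Z_0\subseteq Z$ whose open unit ball is mapped by $\pi$ onto that of $E$. Extend the inclusion $Z_0\cap Y\to Y$ to $P\colon Z_0\to Y$ with $\|P\|\leq1$. The operator $z\mapsto z-Pz$ vanishes on $Z_0\cap Y$ and induces $\sigma$.
\end{proof}

We are going to glue these local sections together, one coordinate of $\ell_\infty/c_0$ at a time. Two conditions can be amalgamated because of the Hahn--Banach theorem. This doubles the error, but the original error is recovered at all sufficiently large coordinates, so the losses do not accumulate. In this respect the situation resembles that of triple gaps in \cite{multigaps}, and differs from that of Hausdorff gaps.

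\begin{thm}\label{MA}
Let $\kappa$ be infinite and assume $\mathsf{MA}_{\sigma\text{\rm-linked}}(\kappa)$. Then $\Ext(X,C(\omega^*))=0$ for every Banach space $X$ of density at most $\kappa$.
\end{thm}

\begin{proof}
Consider a sequence \eqref{sex} with $Y=\ell_\infty/c_0$. After renorming $Z$ and $X$, we may assume that $Y$ is a subspace of $Z$ and $X=Z/Y$. Let $(x_i)_{i\in I}$, $|I|\leq\kappa$, be linearly independent vectors whose span $X_I$ is dense in $X$. Fix a linear, possibly unbounded, map $\lambda\colon X_I\to Z$ with $\pi\lambda x=x$. The letters $r,s,t$ will denote finite subsets of $I$. Let $X_s$ be the span of $\{x_i\colon i\in s\}$, and let $\|\cdot\|_s$ denote the norm of the restriction of a linear map to $X_s$.

Let $\sigma_s\colon X_s\to Z$ be given by Lemma~\ref{local}. Then $L_s=\lambda-\sigma_s$ maps $X_s$ into $Y$, and $\|L_s-L_r\|_r\leq4$ for $r\subseteq s$. Choose a bounded sequence $(u_{s,n})_{n\in\omega}$ in $X_s^*$ such that $L_sx$ is the class of $(u_{s,n}(x))_n$. As $X_r$ is finite-dimensional, $\limsup_n\|u_{s,n}-u_{r,n}\|_r\leq4$. So there is $N(s)$ such that
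\begin{equation}\label{coh}
\|u_{s,n}-u_{r,n}\|_r<5\qquad\text{for all } r\subseteq s\text{ and } n\geq N(s).
\end{equation}

Let $\mathbb P$ consist of the quadruples $p=(k_p,s_p,\mathscr S_p,v_p)$ such that
\begin{itemize}
\item $k_p\in\omega$, $s_p\subseteq I$ is finite, and $\mathscr S_p$ is a family of subsets of $s_p$;
\item $v_p\colon k_p\times s_p\to\mathbb Q$;
\item for every $n\geq k_p$ there is $w\in X_{s_p}^*$ with $\|w-u_{t,n}\|_t<10$ for all $t\in\mathscr S_p$.
\end{itemize}
For $n<k_p$ let $v_p^n\in X_{s_p}^*$ be given by $v_p^n(x_i)=v_p(n,i)$. Put $q\leq p$ if $k_q\geq k_p$, $s_q\supseteq s_p$, $\mathscr S_q\supseteq\mathscr S_p$, $v_q\supseteq v_p$ and
\[
\|v_q^n-u_{t,n}\|_t<10\qquad\text{for all } t\in\mathscr S_p\text{ and } k_p\leq n<k_q .
\]
This is a partial order. Call $p$ \emph{full} if $k_p\geq N(s_p)$ and $\mathscr S_p$ contains all subsets of $s_p$.

\medskip\noindent\textbf{Claim 1.} For all $t$ and $m$, the full conditions $q$ with $t\subseteq s_q$ and $k_q\geq m$ are dense.

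Given $p$, put $s_q=s_p\cup t$ and $k_q=\max\{k_p,m,N(s_q)\}$, and let $\mathscr S_q$ consist of all subsets of $s_q$. For $k_p\leq n<k_q$, the functionals $w$ allowed by $p$ form a nonempty open set. Choose one with rational values on the $x_i$, $i\in s_p$, and use it to define $v_q(n,\cdot)$ on $s_p$. Let $v_q$ extend $v_p$, and fill in the remaining values with $0$. By \eqref{coh}, for $n\geq k_q$ the functional $w=u_{s_q,n}$ shows that $q\in\mathbb P$. Clearly $q\leq p$.

\medskip\noindent\textbf{Claim 2.} If $p,q$ are full, $k_p=k_q=k$ and $v_p\cup v_q$ is a function, then $p$ and $q$ are compatible.

Let $r=s_p\cap s_q$ and $n\geq k$. By \eqref{coh} and the Hahn--Banach theorem, there is $w_p\in X_{s_p}^*$ which extends $u_{r,n}$ and satisfies $\|w_p-u_{s_p,n}\|_{s_p}<5$. By \eqref{coh} again, $\|w_p-u_{t,n}\|_t<10$ for all $t\subseteq s_p$. Define $w_q$ in the same way. The two functionals agree on $X_r$ and the $x_i$ are linearly independent, so they have a common linear extension to $X_{s_p\cup s_q}$. Thus $(k,s_p\cup s_q,\mathscr S_p\cup\mathscr S_q,v_p\cup v_q)$ is a condition below $p$ and $q$.

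\medskip

Since $|I|\leq\mathfrak c$, the Hewitt--Marczewski--Pondiczery theorem provides, for each $k$, countably many functions $k\times I\to\mathbb Q$ such that every finite partial function is extended by one of them. Together with the two claims, this shows that $\mathbb P$ is $\sigma$-linked.

Take a filter meeting the dense sets of Claim 1. The union of its functions $v_p$ is defined on $\omega\times I$. It determines linear functionals $v^n$ on $X_I$ such that, for every $t$, we have $\|v^n-u_{t,n}\|_t<10$ for almost all $n$. In particular $(v^n(x))_n$ is bounded for each $x\in X_I$; let $Lx\in Y$ be its class. Then $L$ is linear and $\|L-L_t\|_t\leq10$, so
\[
\|\lambda-L\|_t\leq\|\sigma_t\|+\|L_t-L\|_t\leq12
\]
for every $t$. Hence $\lambda-L$ extends to a bounded right inverse of $\pi$.
\end{proof}

\begin{cor}
Assume $\mathsf{MA}$.
\begin{itemize}
\item[(a)] $\Ext(c_0(\kappa),C(\omega^*))\neq0$ if and only if $\kappa\geq\mathfrak c$.
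\item[(b)] If $E\subseteq F$ are Banach spaces and $F/E$ has density less than $\mathfrak c$, then every operator $E\to\ell_\infty/c_0$ extends to $F$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) combines Theorems~\ref{main} and \ref{MA}. For (b), apply Theorem~\ref{MA} to the pushout of $0\to E\to F\to F/E\to0$ along the operator.
\end{proof}

Since $\ap=\aleph_1<\mathfrak c$ in the Cohen model, $\mathsf{ZFC}+\neg\mathsf{CH}$ does not decide whether $C(\omega^*)$ has a nontrivial twisted sum with a space of density less than $\mathfrak c$. In general, the least density of such a space lies between the first $\kappa$ for which $\mathsf{MA}_{\sigma\text{-linked}}(\kappa)$ fails and $\ap$. We do not have a combinatorial description of it when these two cardinals differ.

\section{Longer exact sequences}\label{longer}

Given a Banach space $Y$, put $Y_0=Y$ and $Y_{n+1}=I_n/Y_n$, where $I_n$ is an injective Banach space containing $Y_n$. The \emph{injective dimension} $\id(Y)$ is the least $n$ such that $Y_n$ is injective, or $\infty$ if there is none. It does not depend on the choices made, and $\Ext^{n+1}(X,Y)=\Ext(X,Y_n)$; see \cite{dimensions}. In particular,
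\[
\Ext^{n+1}(X,c_0)=\Ext^n(X,C(\omega^*))\quad(n\geq1),\qquad \id(c_0)=1+\id(C(\omega^*)).
\]
So Theorem~\ref{main} says that $\Ext^2(c_0(\mathfrak c),c_0)$ and $\Ext^2(\ell_\infty,c_0)$ never vanish, while by Theorem~\ref{MA} we have $\Ext^2(c_0(\aleph_1),c_0)=0$ under $\mathsf{MA}+\neg\mathsf{CH}$.

By a theorem of Rosenthal \cite{Rosenthal}, a space of density $\lambda$ containing $c_0(\lambda)$ is not injective. An argument in the spirit of Amir and Ditor gives one more degree.

\begin{prop}\label{plus2}
Let $\lambda$ be an infinite cardinal. If $Y$ has density $\lambda$ and contains an isomorphic copy of $c_0(\lambda)$, then $\id(Y)\geq2$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of finite subsets of $\lambda$, directed by inclusion. Let $N\subseteq\ell_\infty(\Lambda)$ be the space of bounded nets converging to $0$. It contains $c_0(\Lambda)$, so there is a natural quotient map
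\[
q\colon C(\Lambda^*)=\ell_\infty(\Lambda)/c_0(\Lambda)\longrightarrow\ell_\infty(\Lambda)/N .
\]

Let $\{y_\alpha\colon\alpha<\lambda\}$ be dense in $Y$. Let $(e_{s,n})$ be the basis of a copy of $c_0(\Lambda\times\omega)$ in $Y$, with bounded biorthogonal functionals $\psi_{s,n}\in Y^*$. For each $s\in\Lambda$, by compactness, there are $n_s\neq n_s'$ such that $\phi_s=\psi_{s,n_s}-\psi_{s,n'_s}$ satisfies $|\phi_s(y_\alpha)|<1/(1+|s|)$ for all $\alpha\in s$. The formulas $Te_s=e_{s,n_s}$ and $Ry=(\phi_s(y))_s$ define operators $T\colon c_0(\Lambda)\to Y$ and $R\colon Y\to N$ such that $RT$ is the inclusion.

Extend them to $T'\colon\ell_\infty(\Lambda)\to I_0$ and $R'\colon I_0\to\ell_\infty(\Lambda)$. These induce operators $C(\Lambda^*)\to Y_1\to\ell_\infty(\Lambda)/N$. Since $R'T'-\mathbf I$ vanishes on $c_0(\Lambda)$, their composition differs from $q$ by an operator factoring through $\ell_\infty(\Lambda)$. Suppose that $Y_1$ is injective. Then $q$ factors through an injective space, so it extends to an operator $S\colon\ell_\infty(\Lambda^*)\to\ell_\infty(\Lambda)/N$.

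\medskip\noindent\textbf{Claim.} For every cofinal $P\subseteq\Lambda$ there are a cofinal $P'\subseteq P$ and a function $f\colon\Lambda^*\to[-1,1]$, vanishing outside $P^*\setminus(P')^*$, such that $Sf$ has a representative which is at least $\frac12$ on $P'$.

Every $t\in\Lambda$ is contained in $\lambda$ many members of $P$. So, by a recursion of length $\lambda$, we can find pairwise disjoint cofinal sets $C_t\subseteq P$, $t\in\Lambda$. Let $W=\bigcup_tC_t^*$, let $g\in\ell_\infty(\Lambda)$ represent $S1_W$, and put $E=\{s\colon g(s)\geq\frac12\}$. If some $C_t\setminus E$ is cofinal, call it $P'$ and take $f=1_{(P')^*}-1_W$; then $Sf$ is represented by $1_{P'}-g$. Otherwise every $C_t\cap E$ is cofinal. Pick $s_t\in C_t\cap E$ with $s_t\supseteq t$ and put $P'=\{s_t\colon t\in\Lambda\}$. This set is cofinal and meets each $C_t$ in one point, so $(P')^*\cap W=\varnothing$ and $f=1_W$ works. The Claim is proved.

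\medskip

Applying the Claim $k$ times, we get disjointly supported functions $f_1,\dots,f_k$ of norm at most $1$ such that $S(f_1+\dots+f_k)$ has a representative which is at least $k/2$ on a cofinal set. Hence $\|S\|\geq k/2$ for every $k$, a contradiction.
\end{proof}

\begin{thm}\label{three}
$\id(c_0)\geq3$. Equivalently, $\Ext^2(X,C(\omega^*))\neq0$ for some Banach space $X$.
\end{thm}

\begin{proof}
The space $C(\omega^*)$ has density $\mathfrak c$ and contains $c_0(\mathfrak c)$.
\end{proof}

Under $\mathsf{CH}$, the proof in \cite{LHS} shows that for $Y=c_0$ one can take $Y_2$ of density $2^{\aleph_1}$ and containing $c_0(2^{\aleph_1})$. So Proposition~\ref{plus2} gives $\id(c_0)\geq4$ in that case. To go on indefinitely we carry along a space larger than $c_0(\kappa)$. Let $\ell_\infty^<(\kappa)$ be the closure in $\ell_\infty(\kappa)$ of the functions whose support has cardinality less than $\kappa$; thus $\ell_\infty^<(\omega)=c_0$. The next lemma is a version of the classical construction of coherent sequences. For $\kappa=\omega$ it appears in \cite[Section 3]{KR}.

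\begin{lem}\label{coherent}
For every infinite regular $\kappa$ there are distinct sets $A_\xi\subseteq\kappa$, $\xi<\kappa^+$, and an operator $J\colon\ell_\infty^<(\kappa^+)\to\ell_\infty(\kappa)/\ell_\infty^<(\kappa)$ such that $Je_\xi$ is the class of $1_{A_\xi}$.
\end{lem}

\begin{proof}
We work on $\kappa\times\kappa$ instead of $\kappa$. Call a set \emph{thin} if it meets each column $\{i\}\times\kappa$ in fewer than $\kappa$ points. Write $f=^*g$ if $|f\triangle g|<\kappa$, and let $f^B$ be the restriction of a function $f$ to $f^{-1}[B]$. We construct functions $f_\alpha$, $\alpha<\kappa^+$, from thin sets into $\alpha$, such that $f_\beta^{[0,\alpha)}=^*f_\alpha$ for $\alpha<\beta$.

Let $f_0=\varnothing$. Given $f_\alpha$, let $A_\alpha$ consist of one point of each column, chosen outside $\dom f_\alpha$. Extend $f_\alpha$ to $f_{\alpha+1}$ by giving it the value $\alpha$ on $A_\alpha$.

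For a limit $\delta$, fix a continuous increasing cofinal sequence $(\alpha_i)_{i<\theta}$ in $\delta$, with $\alpha_0=0$ and $\theta\leq\kappa$. Put $B_i=[\alpha_i,\alpha_{i+1})$ and $g_i=f_{\alpha_{i+1}}^{B_i}$. By the inductive hypothesis, any two of the thin sets $\dom g_i$ meet in fewer than $\kappa$ points. Let $g_i'$ be obtained from $g_i$ by removing $(i\times\kappa)\cup\bigcup_{l<i}\dom g_l$ from its domain. By regularity $g_i'=^*g_i$, and $f_\delta=\bigcup_ig_i'$ is a function with thin domain. For $l<i<\theta$ we have $f_\delta^{B_l}=g_l'=^*f_{\alpha_i}^{B_l}$. Taking the union over $l<i$ gives $f_\delta^{[0,\alpha_i)}=^*f_{\alpha_i}$, which suffices.

Every $x\in\ell_\infty^<(\kappa^+)$ is supported in some $\alpha<\kappa^+$. Let $Jx$ be the class of $x\circ f_\alpha$, extended by $0$. By coherence this does not depend on $\alpha$, so $J$ is an operator of norm at most $1$. The sets $A_\xi$ have cardinality $\kappa$ and their pairwise intersections are smaller, so they are distinct.
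\end{proof}

We also need Rosenthal's theorem in the following form \cite[Proposition 1.2 and the remark after it]{Rosenthal}. If $\Gamma$ is infinite and $T$ is an operator on $\ell_\infty(\Gamma)$ with $\inf_\gamma\|Te_\gamma\|>0$, then $T$ is bounded below on $\ell_\infty(\Gamma')$ for some $\Gamma'\subseteq\Gamma$ with $|\Gamma'|=|\Gamma|$.

\begin{thm}\label{infinite}
Assume that $2^{\aleph_n}=\aleph_{n+1}$ for all $n\in\omega$. Then
\[
\Ext^n(c_0(\aleph_{n+1}),C(\omega^*))\neq0\qquad\text{for every }n\geq1 .
\]
In particular, $\id(c_0)=\id(C(\omega^*))=\infty$.
\end{thm}

\begin{proof}
We construct spaces $Y_n$ of density at most $\aleph_n$, with $Y_0=c_0$ and $Y_{n+1}=\ell_\infty(\omega_n)/Y_n$, and operators $T_n\colon\ell_\infty^<(\omega_n)\to Y_n$ such that $\inf_\xi\|T_ne_\xi\|>0$. Let $T_0$ be the identity.

Given $Y_n$ and $T_n$, put $\kappa=\omega_n$ and embed $Y_n$ into $I_n=\ell_\infty(\kappa)$. The space $Y_{n+1}=I_n/Y_n$ has density at most $2^\kappa=\aleph_{n+1}$. Extend $T_n$ to $T\colon\ell_\infty(\kappa)\to I_n$. By Rosenthal's theorem, after passing to a subset of $\kappa$ and re-enumerating it, we may assume that $\|Tx\|\geq\delta\|x\|$ for some $\delta>0$ and all $x$. Since $T$ maps $\ell_\infty^<(\kappa)$ into $Y_n$, it induces an operator $\overline T\colon\ell_\infty(\kappa)/\ell_\infty^<(\kappa)\to Y_{n+1}$.

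Take $J$ and $(A_\xi)$ from Lemma~\ref{coherent}. The $\kappa^+$ vectors $T1_{A_\xi}$ are $\delta$-separated and $Y_n$ has density at most $\kappa$. So at most $\kappa$ of them are within distance $\delta/3$ of $Y_n$. For the remaining $\xi$ we have $\|\overline TJe_\xi\|\geq\delta/3$. Restricting $\overline TJ$ to these coordinates and re-enumerating them, we obtain $T_{n+1}$.

Each functional on $c_0(\omega_{n+1})$ has countable support, so every operator $c_0(\omega_{n+1})\to\ell_\infty(\omega_n)$ vanishes on some $e_\xi$. Therefore the restriction of $T_{n+1}$ to $c_0(\omega_{n+1})$ cannot be lifted to $I_n$. The corresponding pullback of $0\to Y_n\to I_n\to Y_{n+1}\to0$ is nontrivial, and so
\[
\Ext^{n+1}(c_0(\aleph_{n+1}),c_0)=\Ext(c_0(\aleph_{n+1}),Y_n)\neq0 .\qedhere
\]
\end{proof}

Cardinal arithmetic was used only to keep the density of $Y_n$ from outgrowing the domain of $T_n$. Whether $\id(c_0)=\infty$ is provable in $\mathsf{ZFC}$ \cite[Question 4.1]{LHS} remains open, but by Theorem~\ref{infinite} no finite value is provable.

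\end{document}
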